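# Verification under Causal Consistency is Hyper-Ackermann-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that reachability for finite-state concurrent programs is $\mathbf F_{\omega^\omega}$-complete under both strong and weak release/acquire, the two causally consistent memory models for which Lahav and Boker established decidability. The upper bound comes from a multiply-recursive length function theorem for a well-quasi-ordering of causal memories.

## 1 Introduction

**Causal consistency** is the guarantee that a thread which has seen an update has also seen everything on which that update depended. It underlies many replicated databases and the release/acquire atomics of programming languages. *Strong release/acquire* (SRA) orders all the writes to a location compatibly with causality, and describes release/acquire programs compiled to POWER [10]. *Weak release/acquire* (WRA) leaves concurrent writes unordered. The two models correspond to causal convergence and to basic causal consistency in distributed computing [4, 9].

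The release/acquire model of C/C++ lies between them and has an undecidable reachability problem [1] (see also [7]). In contrast, Lahav and Boker [9] proved reachability decidable under SRA and under WRA.

**Complexity.** Their algorithms terminate by a well-quasi-ordering (wqo) argument. They come with a non-primitive-recursive lower bound, and to our knowledge the complexity of both problems has remained open.

For the TSO memory model the answer is known. Reachability there is equivalent to reachability in lossy channel systems [2], whose states are tuples of words, and is therefore $\mathbf F_{\omega^\omega}$-complete [6, 12]. The states of Lahav and Boker are instead finite *sets* of words, of unbounded cardinality. Passing to finite sets can cost an exponential in the ordinal index [3], so the obvious estimate is level $\omega^{\omega^\omega}$. We show that this extra level is not needed.

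> **Completeness Theorem.** Reachability under SRA and reachability under WRA are $\mathbf F_{\omega^\omega}$-complete. For fixed sets of threads, locations and values, both problems are multiply-recursive.

Here $\mathbf F_{\omega^\omega}$ is the class of problems solvable in time $F_{\omega^\omega}(e(n))$ for some multiply-recursive $e$, where $(F_\alpha)_\alpha$ is the fast-growing hierarchy [11].

**Our Contribution.** We adapt the analysis of Higman's Lemma by Schmitz and Schnoebelen [12]. They observe that a word avoiding a given subword splits into boundedly many pieces over smaller alphabets. They turn this into a reflection of residuals, and iterate it along a descent of ordinals.

We do the same for *stores*: words equipped with a relation that records which messages make which others unreadable. A store also splits into pieces, but the pieces are not independent, since a reader can be far ahead on one location and far behind on another. Our main step (Proposition 3.2) shows that every interaction between pieces is captured by an auxiliary store of a strictly simpler kind. Stores over $p$ letters then obey the same kind of bound as words over $2p-1$ letters (Theorem 4.3).

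**Comparison with Existing Work.** The closest work is [9], from which we borrow three ideas: satisfying reads by the earliest suitable writes, tagging a write with its author and with the thread that will update it, and recording future writes in the case of WRA. We do not rely on its results. The first idea is also the usual way of solving min-closed constraints [8].

The length function theorems of [12] cover sums and products of sets of words, but not stores. We use its calculus of reflections and its facts on subrecursive hierarchies, some of which go back to [5].

Our lower bound is not new in substance. It combines [6] with the channel simulation of [2], whose use for release/acquire models appears in [1, 9]. We include a proof for completeness.

**Outline of the Paper.** Section 2 introduces stores, Section 3 computes their residuals, and Section 4 derives the length function theorem. Section 5 applies it to SRA and WRA. The longer proofs are in the appendices.

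## 2 Stores and Controlled Bad Sequences

**Normed Wqo's.** We follow [12, §§2–3]. A *normed wqo* (nwqo) is a wqo $A$ with a norm $|\cdot|:A\to\mathbb N$ such that each set $A_{<n}=\{x: |x|<n\}$ is finite. Fix a function $g$ that is *smooth*, i.e., $g(n+1)>g(n)>n$ for all $n$.

A sequence $x_0,x_1,\dots$ is *bad* if $x_i\not\le x_j$ for all $i<j$. It is *$n$-controlled* if $|x_i|<g^i(n)$ for all $i$. Such sequences have a maximal length $L_A(n)$. The *residual* of $A$ by $x$ is $A/x=\{y: x\not\le y\}$, and the Descent Equation states that

$$L_A(n)=\max_{x\in A_{<n}}\bigl(1+L_{A/x}(g(n))\bigr),\qquad \max\emptyset=0. \tag{1}$$

Sums of nwqo's are disjoint unions. Products are ordered componentwise and normed by the maximum. The empty product $\mathbf 1$ is a single point of norm $0$.

A *reflection* $A\hookrightarrow B$ is a map $\varphi$ such that $|\varphi(x)|\le|x|$, and $\varphi(x)\le\varphi(y)$ implies $x\le y$. It entails $L_A\le L_B$. Reflections compose and are compatible with sums and products. Moreover,

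$$(A+B)/x=A/x+B\ \ \text{for } x\in A,\qquad
\Bigl(\prod_j A_j\Bigr)\Big/(x_j)_j\hookrightarrow\sum_j\Bigl(A_j/x_j\times\prod_{l\ne j}A_l\Bigr). \tag{2}$$

**Stores.** Fix an alphabet $\Gamma$ with $p\ge1$ letters.

**Definition 2.1 (Stores).** A *store* is a finite linearly ordered set $W$ of *tokens*, each labelled by a letter of $\Gamma$, with a relation $\rhd$ (read "hides") such that:

- **(S1)** if $\xi\rhd\eta$, then $\eta\le\xi$;
- **(S2)** if $\eta\le\xi$ and the two tokens have the same label, then $\xi\rhd\eta$;
- **(S3)** if $\xi\rhd\eta$, then every token $\ge\xi$ with the label of $\xi$ hides every token $\le\eta$ with the label of $\eta$.

A sequence of tokens $\xi_1,\dots,\xi_\ell$ is *readable* if $\xi_i\not\rhd\xi_j$ for all $i<j$. The *language* $\mathcal L(W)$ consists of the words spelled by readable sequences. We write $V\le W$ when $\mathcal L(V)\subseteq\mathcal L(W)$, and take the number of tokens as the norm $|W|$.

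One should think of tokens as messages, and of $\xi\rhd\eta$ as saying that whoever reads $\xi$ can no longer read $\eta$. Hiding need not be transitive.

By (S1), every increasing sequence is readable. By (S2), the tokens with a given label appear in strictly increasing order in a readable sequence. Thus words of $\mathcal L(W)$ have length at most $|W|$.

Since $\mathcal L(W)$ is finite and closed under subwords, two applications of Higman's Lemma show that stores, up to isomorphism, form a nwqo. We denote it by $\mathrm{St}$.

**Example 2.2.** If $\rhd$ is $\ge$, a store is just a word, and the ordering is the subword ordering. More generally, take a labelled poset in which equally labelled elements are comparable. List it along a linear extension, and let each element hide itself and everything below it. The language of this store consists of the subwords of all linear extensions.

**Partially Ordered Requests.** Languages describe one reader, whereas programs have several readers that communicate. The next proposition connects the two.

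A *request* on $W$ is a finite strict partial order $(I,\ll)$ with, for each $i\in I$, a set $C_i$ of equally labelled tokens of $W$. A *solution* chooses $f(i)\in C_i$ so that $f(i)\not\rhd f(j)$ whenever $i\ll j$.

A chain $i_0\ll\dots\ll i_r$ is *passable* if there are tokens $\eta_l\in C_{i_l}$ with $\eta_{l-1}\not\rhd\eta_l$ for $1\le l\le r$. Only consecutive tokens are constrained here.

**Proposition 2.3 (See App. A.1).** A request whose chains are all passable has a solution.

**Corollary 2.4.** Let $V\le W$, and let $\ll$ be a strict partial order on the tokens of $V$ such that $\xi\ll\eta$ implies $\xi\not\rhd\eta$. Then there is a label-preserving map $f:V\to W$ such that $\xi\ll\eta$ implies $f(\xi)\not\rhd f(\eta)$.

*Proof.* Let $C_\xi$ consist of all tokens of $W$ with the label of $\xi$. Every chain is readable in $V$, so its word is in $\mathcal L(W)$, and the chain is passable. ∎

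## 3 Reflecting Residuals of Stores

For words, the measure that decreases under residuation is the size of the alphabet. For stores we also measure how far hiding is from being determined by the linear order.

**Shapes.**

**Definition 3.1.** A *shape* $\sigma=(\Sigma,\sim,S)$ consists of a nonempty set $\Sigma\subseteq\Gamma$, an equivalence relation $\sim$ on $\Sigma$, and a set $S$ of ordered pairs of inequivalent letters. A store *has shape* $\sigma$ if its labels lie in $\Sigma$ and, for all $a\not\sim b$, every $a$-token $\xi$ and every $b$-token $\eta$,

$$\xi\rhd\eta\quad\text{iff}\quad (a,b)\in S\text{ and }\eta<\xi. \tag{3}$$

These stores form a nwqo $\mathrm{St}_\sigma$. The *rank* of $\sigma$ is
$$\operatorname{rk}\sigma=2|\Sigma|-|\Sigma/{\sim}|-1.$$

Ranks lie between $0$ and $2p-2$. Removing a letter lowers the rank, and so does splitting a class. The nwqo $\mathrm{St}$ is $\mathrm{St}_\sigma$ for the shape with alphabet $\Gamma$ and a single class, which has rank $2p-2$.

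**Pieces and Routes.** Let $W$ have shape $\sigma$. Suppose it is cut into consecutive, possibly empty, intervals $W_1,\dots,W_n$, called *pieces*. Each piece is a store with the induced structure.

A *route* is a triple $(\kappa,a,b)$ with $\kappa:\Sigma\to\{1,\dots,n\}$, $a\sim b$ and $\kappa(a)>\kappa(b)$. It splits the alphabet into two *sides*,
$$\Sigma^+=\{c:\kappa(c)\ge\kappa(a)\}\ni a,\qquad \Sigma^-=\Sigma\setminus\Sigma^+\ni b.$$
We define a store $W[\kappa,a,b]$ in three steps.

1. For each letter $c$, keep only the $c$-tokens of $W_{\kappa(c)}$.
2. Keep the hiding relation within each side, and from $a$-tokens to $b$-tokens. Discard the rest of it.
3. Interleave the two sides, preserving the order of each, so that a $b$-token precedes an $a$-token exactly when it is hidden by it.

Step 3 is possible by (S3). The result has a shape $\sigma[\kappa,a,b]$ that does not depend on $W$. In that shape the class of $a$ and $b$ has been split, so its rank is smaller than that of $\sigma$ (see App. A.2).

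**Proposition 3.2 (Gluing, see App. A.3).** Let $W$ and $W'$ have shape $\sigma$, and let each be cut into $n$ pieces. Suppose that $W_i\le W'_i$ for all $i$, and that $W[\kappa,a,b]\le W'[\kappa,a,b]$ for all routes. Then $W\le W'$.

The idea is that a minimal obstruction to replaying a readable sequence of $W$ in $W'$ can only move backwards through the pieces. Since each letter can only move forwards, the obstruction meets each letter in a single piece.

**Computing Residuals.** A store that is not above $V$ cannot run through its whole alphabet $|V|$ times. This gives a cut to which Proposition 3.2 applies.

**Theorem 3.3 (Reflection of Residuals, see App. A.4).** Let $V\in\mathrm{St}_\sigma$ have $m$ tokens, and let $d$ be the number of letters of $\sigma$.

1. If $m=0$ or $d=1$, then $\mathrm{St}_\sigma/V$ is reflected by a sum of $m$ copies of $\mathbf 1$.
2. Otherwise $\mathrm{St}_\sigma/V\hookrightarrow\prod_{j=1}^{N}\mathrm{St}_{\sigma_j}$, where $N\le d^2(dm)^d$ and $\operatorname{rk}\sigma_j<\operatorname{rk}\sigma$ for all $j$.

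The number of factors grows with $V$, but all factors have lower rank. This parallels the rule for $\Gamma_{p+1}^*/w$ in [12, §3], with the rank playing the role of the alphabet size.

## 4 Classifying $L$ using Subrecursive Hierarchies

**Ordinals for Combinations.** A *combination* is an expression $A=\sum_{i=1}^m\prod_{j=1}^{k_i}\mathrm{St}_{\sigma_{ij}}$. Using the natural sum $\oplus$, we set

$$\|A\|=\max(m,k_1,\dots,k_m),\qquad o(A)=\bigoplus_{i=1}^m\omega^{\beta_i}\quad\text{where}\quad\beta_i=\bigoplus_{j=1}^{k_i}\omega^{\operatorname{rk}\sigma_{ij}}.$$

An ordinal is *$k$-lean* if all coefficients in its Cantor normal form are at most $k$, hereditarily. Thus $o(A)$ is $k$-lean when $k\ge\max(\|A\|,2p)$.

**Proposition 4.1 (See App. B.1).** Let $A$ be a combination, $k\ge\max(\|A\|,2p)$, and $x\in A_{<k}$. Then $A/x\hookrightarrow A'$ for a combination $A'$ with $o(A')<o(A)$ and $\|A'\|\le k^{2k+3}$.

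**Subrecursive Hierarchies.** We use the fundamental sequences $(\gamma+\omega^{\beta+1})_x=\gamma+\omega^\beta(x+1)$ and $(\gamma+\omega^\lambda)_x=\gamma+\omega^{\lambda_x}$, where $\lambda$ is a limit. For a smooth function $h$, define

$$h_0(x)=0,\qquad h_{\alpha+1}(x)=1+h_\alpha(h(x)),\qquad h_\lambda(x)=h_{\lambda_x}(x),$$
$$f_0(x)=h(x),\qquad f_{\alpha+1}(x)=f_\alpha^{x+1}(x),\qquad f_\lambda(x)=f_{\lambda_x}(x).$$

Write $\mathscr F_\alpha$ for the $\alpha$th class of the extended Grzegorczyk hierarchy. The multiply-recursive functions are those of $\bigcup_{\alpha<\omega^\omega}\mathscr F_\alpha$. The following facts hold below $\varepsilon_0$.

**Lemma 4.2 ([12, Lemma 5.1, App. B.3 and App. C]).**

1. If $\alpha<\gamma$ and $\alpha$ is $x$-lean, then $h_\alpha(x)<1+h_\alpha(h(x))\le h_\gamma(x)$.
2. $h_{\omega^\alpha}(x)\le f_\alpha(x)$.
3. If $h$ is primitive-recursive and $\alpha\ge\omega$, then $f_\alpha$ is bounded by a function in $\mathscr F_\alpha$.

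In the notation of [12], item 1 follows from monotonicity together with $\alpha\preccurlyeq_x P_x(\gamma)$ and $h_\gamma(x)=1+h_{P_x(\gamma)}(h(x))$.

**Bounding the Length Function.** From now on, let $h(x)=g(x)+x^{2x+3}$. This function is smooth and does not depend on $\Gamma$.

**Theorem 4.3 (Main Theorem, see App. B.2).** Let $A$ be the sum of $q$ copies of $\mathrm{St}$, and let $k=\max(n,q,2p)$. Then

$$L_A(n)\le f_{\omega^{2p-2}+1}(h(k))\qquad\text{and}\qquad L_A(n)\le f_{\omega^\omega}(h(k)).$$

If $g$ is primitive-recursive and $p\ge2$, then $L_{\mathrm{St}}$ is bounded by a function in $\mathscr F_{\omega^{2p-2}}$.

## 5 Complexity Bounds for Causally Consistent Memory

**Programs and Runs.** A *program* has finite sets $\mathrm{Thr}$, $\mathrm{Loc}$ and $\mathrm{Val}$ of threads, locations and values. Each thread is a finite automaton. Its transitions carry *reads* $\mathsf R(x,d)$, *writes* $\mathsf W(x,d)$, or *updates* $\mathsf U(x,d,d')$, which atomically read $d$ from $x$ and write $d'$ to it. A *control state* is a tuple of local states, one per thread.

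A *run* is a sequence of *events* $1,\dots,n$ with the following structure.

- Each event is a transition of some thread, and the events of each thread form a path from its initial state.
- Each reading event $r$ (a read or an update) has a *source* $\operatorname{src}(r)<r$. The source is a writing event (a write or an update) that wrote the value read by $r$ to the same location.

There are no initial values. They can be obtained by having one thread write them and then raise a flag that the other threads read first.

A run has two kinds of *edges*. A *program edge* leads from an event to the next event of its thread. A *read edge* leads from $\operatorname{src}(r)$ to $r$. We write $u\leadsto v$ ("happens before") if a nonempty path of edges leads from $u$ to $v$, and $u\leadsto^{=}v$ if $u\leadsto v$ or $u=v$.

For events $w,w'$ writing to the same location, $w\sqsubset w'$ ("is overwritten by") means $w<w'$ under SRA, and $w\leadsto w'$ under WRA.

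**Definition 5.1.** A run is *consistent* if it satisfies the following two conditions.

- **Coherence.** There are no $r,w$ with $\operatorname{src}(r)\sqsubset w\leadsto r$.
- **Atomicity.** Under SRA, the source of an update is the last earlier event writing to its location. Under WRA, distinct updates have distinct sources.

The *reachability problem* asks whether some consistent run ends in a given control state.

These are the axiomatic models of [9], with execution graphs listed along a linear extension. Under SRA, the extension is that of the acyclic union of happens-before and the modification order. Every SRA-consistent run is WRA-consistent. In both models, therefore, an event is the source of at most one update.

**The Store at a Cut.** Fix a consistent run and a *cut* $t\in\{0,\dots,n\}$. An edge $e=(u,v)$ *crosses* $t$ if $u\le t<v$. We give each crossing edge a label $\operatorname{lab}(e)$.

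- A program edge is labelled by its thread.
- A read edge $(u,v)$ is labelled by the thread of $u$, the location and value written by $u$, and the *claim* on $u$. The claim is the thread of the update after $t$ whose source is $u$, or $\bot$ if there is none.

The tokens of $W^t$ are the pairs $(e,y)$, where $e$ crosses $t$ and $y\in\mathrm{Loc}\uplus\{\circ\}$. The label of $(e,y)$ is $(\operatorname{lab}(e),y)$, so the alphabet $\Gamma$ depends only on $\mathrm{Thr}$, $\mathrm{Loc}$ and $\mathrm{Val}$.

The *plain* token $(e,\circ)$ stands for the knowledge carried by $e$. For a location $x$, the token $(e,x)$ stands for that knowledge followed by a write to $x$. Only WRA needs these extra tokens.

Tokens are ordered first by the origin $u$ of their edge, then with plain tokens first, then by the target $v$. Remaining ties are broken arbitrarily.

For $e=(u,v)$ and $e'=(u',v')$, we let $(e,y)\rhd(e',y')$ in the following cases:

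- **(H0)** the two tokens have the same label and $(e',y')\le(e,y)$;
- **(H1)** $y=y'=\circ$, $e'$ is a read edge, and $u'\sqsubset w\leadsto^=u$ for some $w$;
- **(H2)** $y=\circ$, $y'\ne\circ$, $\operatorname{lab}(e)=\operatorname{lab}(e')$, and $u'<u$;
- **(H3)** $y\neq\circ$, $y'=\circ$, $e'$ is a read edge on location $y$, and $u'\leadsto^=u$.

**Proposition 5.2 (See App. C.1).** $W^t$ is a store with at most $2(n-t)(|\mathrm{Loc}|+1)$ tokens.

**Proposition 5.3 (Shortcuts, see App. C.2).** Suppose that two cuts $s<t$ have the same control state and that $W^t\le W^s$. Then there is a consistent run of length $n-(t-s)$ with the same final control state.

**Upper Bound.**

**Theorem 5.4.** Under SRA and under WRA, reachability is in $\mathbf F_{\omega^\omega}$. It is multiply-recursive when $\mathrm{Thr}$, $\mathrm{Loc}$ and $\mathrm{Val}$ are fixed.

*Proof.* Let $q$ be the number of control states, and let $A$ be the sum of one copy of $\mathrm{St}$ per control state. Take a shortest consistent run to the target, of length $n$. For $0\le i\le n$, let $x_i\in A$ be $W^{n-i}$, placed in the copy for the control state at cut $n-i$. By Proposition 5.3, the sequence $x_0,\dots,x_n$ is bad.

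Let $n_0=2(|\mathrm{Loc}|+1)$ and $g(x)=2x+1$. By Proposition 5.2, $|x_i|\le i\,n_0<g^i(n_0)$, so the sequence is $n_0$-controlled. Theorem 4.3 gives $n<f_{\omega^\omega}(h(k))$. Here $h$ is a fixed elementary function, and $k=\max(n_0,q,2|\Gamma|)$ is elementary in the size of the program.

An algorithm computes this bound, guesses a run no longer than it, and checks the run in time polynomial in the run and the program. The bound can be computed within the resources of $\mathbf F_{\omega^\omega}$. That class is unchanged by nondeterminism, by elementary overheads, and by replacing $F_{\omega^\omega}$ with $f_{\omega^\omega}$ for a strictly increasing primitive-recursive $h$ [11, §§4–5]. This proves the first claim.

If $\mathrm{Thr}$, $\mathrm{Loc}$ and $\mathrm{Val}$ are fixed, then so is $p=|\Gamma|$. The other bound of Theorem 4.3 is then multiply-recursive by Lemma 4.2(3). ∎

**Lower Bound.** Control-state reachability in lossy channel systems is $\mathbf F_{\omega^\omega}$-hard [6; 11, §6]. The next proposition therefore completes the proof of the Completeness Theorem.

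**Proposition 5.5 (See App. C.3).** Control-state reachability in lossy channel systems reduces in polynomial time to reachability under SRA and under WRA. The programs used have no updates and a single writer per location.

## 6 Concluding Remarks

Verification under SRA and WRA has the same complexity as under TSO. The proof avoids bounding arbitrary sets of words. It works with the structure that generates them, in which hiding is monotone and points backwards in time. These two properties make residuals decompose into products of lower rank.

Since words are stores, the length function for stores over $p$ letters lies between levels $\omega^{p-1}$ and $\omega^{2p-2}$. We have not determined the exact level. It would also be interesting to extend the method to the localized release/acquire model of [13], and to transactions.

## A Proofs for Stores and Reflections

### A.1 Proof of Proposition 2.3

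We define $f(j)$ by induction along $\ll$, together with a chain ending in $j$. The invariant is that every sequence of tokens witnessing the passability of this chain ends with a token $\ge f(j)$.

Let $B$ be the set of tokens of $C_j$ hidden by some $f(i)$ with $i\ll j$. By (S3), $B$ is an initial segment of $C_j$.

If $B$ is empty, take the chain consisting of $j$ alone. Otherwise choose $i\ll j$ with $f(i)\rhd\max B$, and extend the chain of $i$ by $j$. In any witness for the extended chain, the penultimate token is $\ge f(i)$ and has the same label as $f(i)$. By (S3) it hides all of $B$.

In both cases, every witness ends in $C_j\setminus B$. A witness exists by hypothesis, so we can set $f(j)=\min(C_j\setminus B)$. This preserves the invariant, and $f$ is a solution. ∎

### A.2 The Store of a Route

Let $T^+$ and $T^-$ be the tokens kept in step 1 with labels in $\Sigma^+$ and $\Sigma^-$, respectively. For $\xi\in T^+$, let $\mu(\xi)$ be the largest $b$-token of $T^-$ that is hidden by some $a$-token $\xi_0\le\xi$ of $T^+$. Put $\mu(\xi)=-\infty$ if there is none.

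Insert each $\xi\in T^+$ into $T^-$ immediately after $\mu(\xi)$, or at the front if $\mu(\xi)=-\infty$. Tokens inserted at the same place keep their order. Since $\mu$ is monotone, the orders of $T^+$ and of $T^-$ are both preserved.

For an $a$-token $\xi$ and a $b$-token $\eta$, the token $\eta$ now precedes $\xi$ iff $\eta\le\mu(\xi)$. By (S3), this holds iff $\xi\rhd\eta$. This achieves step 3.

Axiom (S1) is inherited within each side, and holds from $a$-tokens to $b$-tokens by step 3. Axioms (S2) and (S3) are inherited, because the order among equally labelled tokens is unchanged.

Define $\sigma[\kappa,a,b]=(\Sigma,\sim',S')$ as follows. Let $c\sim'c'$ iff $c\sim c'$ and the two letters are on the same side. Let $S'$ consist of $(a,b)$ and of the pairs in $S$ whose letters are on the same side.

Condition (3) is inherited within each side, and holds across sides by steps 2 and 3. Finally, $\sim'$ refines $\sim$ and separates $a$ from $b$, so the rank decreases. ∎

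### A.3 Proof of Proposition 3.2

Let $\xi_1,\dots,\xi_\ell$ be readable in $W$. Write $c_j$ for the label of $\xi_j$, and $\iota_j$ for the index of its piece.

Consider the request on $W'$ given by $I=\{1,\dots,\ell\}$ with its usual order, where $C_j$ is the set of $c_j$-tokens of $W'_{\iota_j}$. A solution is a readable sequence of $W'$ spelling $c_1\cdots c_\ell$. By Proposition 2.3, it suffices to show that every chain is passable.

Suppose not, and take a shortest impassable chain. Renumber its elements as $0,\dots,r$. The tokens $\xi_0,\dots,\xi_r$ still form a readable sequence of $W$.

**Claim 1.** For $1\le l\le r$, some token of $C_{l-1}$ hides some token of $C_l$.

Otherwise, witnesses for the shorter chains $0,\dots,l-1$ and $l,\dots,r$ could be concatenated.

**Claim 2.** We have $\iota_0\ge\dots\ge\iota_r$, and $c_l=c_{l'}$ implies $\iota_l=\iota_{l'}$.

The inequalities follow from Claim 1 and (S1) in $W'$. If $l<l'$ and $c_l=c_{l'}$, then readability and (S2) in $W$ give $\xi_l<\xi_{l'}$. Hence $\iota_l\le\iota_{l'}$, and equality follows.

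We now distinguish two cases.

*Case 1: all $\iota_l$ are equal to some $i$.* Then $c_0\cdots c_r\in\mathcal L(W_i)\subseteq\mathcal L(W'_i)$. So the chain is passable, a contradiction.

*Case 2: $\iota_{l-1}>\iota_l$ for some $l$.* Put $a=c_{l-1}$ and $b=c_l$. We first show that $a\sim b$. Suppose that $a\not\sim b$.

- If $(a,b)\notin S$, then (3) in $W'$ contradicts Claim 1.
- If $(a,b)\in S$, then $\xi_l<\xi_{l-1}$ and (3) in $W$ give $\xi_{l-1}\rhd\xi_l$. This contradicts readability.

By Claim 2, there is a map $\kappa$ with $\kappa(c_j)=\iota_j$ for $0\le j\le r$. Thus $(\kappa,a,b)$ is a route. The letters $c_0,\dots,c_{l-1}$ lie in $\Sigma^+$, and $c_l,\dots,c_r$ lie in $\Sigma^-$.

The tokens $\xi_0,\dots,\xi_r$ belong to $W[\kappa,a,b]$. They are readable there, since step 2 only removes hiding. By hypothesis, some sequence $\eta_0,\dots,\eta_r$ with the same labels is readable in $W'[\kappa,a,b]$.

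By step 1, $\eta_j\in C_j$ for all $j$. Each pair $(c_{j-1},c_j)$ either lies within one side or equals $(a,b)$. On such pairs, hiding in $W'[\kappa,a,b]$ agrees with hiding in $W'$. Hence $\eta_{j-1}\not\rhd\eta_j$ in $W'$ for all $j$, and the chain is passable. This is again a contradiction. ∎

### A.4 Proof of Theorem 3.3

If $m=0$, then $V$ is below every store and the residual is empty. If $d=1$, a store is determined by its size, and the residual consists of the $m$ stores with fewer than $m$ tokens. This proves item 1.

Now let $m\ge1$ and $\Sigma=\{a_1,\dots,a_d\}$ with $d\ge2$. Put $n=dm$ and
$$z_1\cdots z_n=(a_1\cdots a_d)^m.$$

Let $W\in\mathrm{St}_\sigma/V$. No increasing sequence of $W$ spells $z_1\cdots z_n$. Otherwise $\mathcal L(W)$ would contain every word over $\Sigma$ of length at most $m$, and we would have $V\le W$.

For $i=1,\dots,n$, let $W_i$ be the longest interval without a $z_i$-token that starts right after $W_{i-1}$. (The interval $W_1$ starts at the beginning of $W$.)

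These intervals exhaust $W$. Indeed, suppose some tokens remained. Since consecutive letters $z_i$ differ, the intervals $W_2,\dots,W_n$ would be nonempty. Their first tokens, followed by the first remaining token, would spell $z_1\cdots z_n$.

Map $W$ to the tuple of all pieces $W_i$ and all stores $W[\kappa,a,b]$. The piece $W_i$ has the shape obtained by restricting $\sigma$ to $\Sigma\setminus\{z_i\}$, and $W[\kappa,a,b]$ has shape $\sigma[\kappa,a,b]$. These shapes do not depend on $W$, and they have smaller rank than $\sigma$.

There are at most $n+d(d-1)n^d\le d^2n^d$ components, and none has more tokens than $W$. By Proposition 3.2, the map is a reflection. ∎

## B Proofs for Ordinals and Subrecursive Hierarchies

### B.1 Proof of Proposition 4.1

The element $x$ is a tuple $(V_j)_j$ in one summand $\prod_j\mathrm{St}_{\sigma_j}$ of $A$. Apply (2), then Theorem 3.3 to each $\mathrm{St}_{\sigma_j}/V_j$, and distribute products over sums. We obtain $A/x\hookrightarrow A'$, where the other summands of $A$ are unchanged.

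The summand of $x$ is replaced by at most $k^2$ new summands. It simply disappears if it is the empty product. Each new summand arises from the old one by replacing one factor with at most $k^2(k^2)^k=k^{2k+2}$ factors of smaller rank, possibly none. Since $k\ge2$,
$$\|A'\|\le k+k^{2k+2}\le k^{2k+3}.$$

Let $\omega^\beta$ be the contribution of the old summand to $o(A)$. The exponent of a new summand is obtained from $\beta$ by replacing one term $\omega^r$ with finitely many terms $\omega^{r'}$, each with $r'<r$. It is therefore smaller than $\beta$. So $\omega^\beta$ is replaced by finitely many smaller powers of $\omega$, and $o(A')<o(A)$. ∎

### B.2 Proof of Theorem 4.3

We show by induction on $o(A)$ that, for every combination $A$ and every $k\ge\max(n,\|A\|,2p)$,

$$L_A(n)\le h_{o(A)}(h(k)). \tag{4}$$

This is clear if $A_{<n}$ is empty. Otherwise take $x$ attaining the maximum in (1), and take $A'$ from Proposition 4.1. Then $h(k)\ge\max(g(n),\|A'\|,2p)$. In particular, $o(A')$ is $h(k)$-lean. By the induction hypothesis and Lemma 4.2(1),

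$$L_A(n)\le1+L_{A'}(g(n))\le1+h_{o(A')}(h(h(k)))\le h_{o(A)}(h(k)).$$

For the sum of $q$ copies of $\mathrm{St}$, we have $o(A)=\omega^{\omega^{2p-2}}\cdot q$. This ordinal is $h(k)$-lean, and it is smaller than both $\omega^{\omega^{2p-2}+1}$ and $\omega^{\omega^\omega}$. Items 1 and 2 of Lemma 4.2 give the two displayed bounds.

For $q=1$, inequality (4) and item 2 give $L_{\mathrm{St}}(n)\le f_{\omega^{2p-2}}(h(k))$. Item 3 concludes the proof. ∎

## C Proofs for Causally Consistent Memory

We use the following facts in both models. The relation $\sqsubset$ is transitive and contained in $<$. Between events writing to the same location, it contains $\leadsto$.

At most one program edge per thread crosses a cut. Hence distinct crossing edges with equal labels are read edges. If their origins satisfy $u<u'$, then these origins belong to the same thread and write to the same location. So $u\leadsto u'$ and $u\sqsubset u'$.

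### C.1 Proof of Proposition 5.2

Each of the $n-t$ events after the cut has at most two incoming edges, which gives the size bound.

Axiom (S2) is (H0).

Axiom (S1) is immediate for (H0). Cases (H1) and (H2) imply $u'<u$. Case (H3) implies $u'\le u$, and plain tokens come first when $u'=u$.

For (S3), replace $(e,y)$ by a later token with the same label, of origin $u_1$. Replace $(e',y')$ by an earlier token with the same label, of origin $u'_1$. Then $u\leadsto^=u_1$ and $u'_1\leadsto^=u'$. If $u'_1\ne u'$, we also have $u'_1\sqsubset u'$. Each of (H0)–(H3) is therefore preserved. ∎

### C.2 Proof of Proposition 5.3

Call the given run $\rho$. Below, $e=(u,v)$ and $e'=(u',v')$ denote edges crossing $t$.

**Ordering the Tokens.** Write $e\prec e'$ if $e'$ is a read edge, $e\ne e'$, and $v\leadsto^=v'$. This is a strict partial order, since distinct read edges have distinct targets.

Coherence gives the following property:

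$$e\prec e'\ \text{ implies that no } w \text{ satisfies } u'\sqsubset w\leadsto^=u. \tag{5}$$

Suppose that $e\prec e'$ and $\operatorname{lab}(e)=\operatorname{lab}(e')$. Then $v<v'$. Also $u\le u'$, since otherwise $w=u$ would contradict (5). Thus

$$e\prec e'\text{ and }\operatorname{lab}(e)=\operatorname{lab}(e')\ \text{ imply }\ u\le u'\text{ and }(e,y)<(e',y)\text{ for all }y. \tag{6}$$

Let $(e,y)\ll(e',y')$ in either of the following cases:

- **(i)** $y=\circ$, and either $e\prec e'$, or $e=e'$ and $y'\ne\circ$;
- **(ii)** $y\ne\circ$, $e'$ is a read edge, and $v\leadsto^=w\leadsto v'$ for some event $w$ writing to $y$.

Case (ii) implies $e\prec e'$. So every $\ll$-step either is strict for $\prec$, or goes from a plain token to a non-plain token of the same edge. Two steps of the second kind cannot be consecutive, and case (ii) is preserved by any further step. It follows that $\ll$ is a strict partial order.

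We check that $(e,y)\ll(e',y')$ excludes $(e,y)\rhd(e',y')$.

- Under (H0) or (H2), we have $e\ne e'$, hence $e\prec e'$. This contradicts (6).
- Under (H1), we have $e\prec e'$. This contradicts (5).
- Under (H3), case (ii) applies, and $u'\leadsto^=u\leadsto w\leadsto v'$. Both $u'$ and $w$ write to $y$. Hence $\operatorname{src}(v')=u'\sqsubset w\leadsto v'$, contradicting coherence.

Corollary 2.4 now yields a label-preserving map $f:W^t\to W^s$ such that

$$\xi\ll\eta\ \text{ implies }\ f(\xi)\not\rhd f(\eta). \tag{7}$$

Let $\bar u(e)\le s$ be the origin of the edge underlying $f(e,\circ)$.

**The Shorter Run.** Let $\rho'$ consist of the *prefix* $1,\dots,s$ followed by the *suffix* $t+1,\dots,n$. For every read edge $e=(u,v)$ crossing $t$, change the source of $v$ to $\bar u(e)$. Keep all other sources.

Labels record locations and values, and the control states at $s$ and $t$ agree. So $\rho'$ is a run, and it has the same final control state as $\rho$.

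If $e$ is the program edge of a thread $\tau$, then $\bar u(e)$ is the last event of $\tau$ in the prefix. Conversely, a thread with events in both the prefix and the suffix has a program edge crossing $t$ in $\rho$.

The edges of $\rho'$ from the prefix to the suffix are therefore exactly the pairs $(\bar u(e),v)$, for $e=(u,v)$ crossing $t$. Within the prefix, and within the suffix, the relations $\leadsto$ and $\sqsubset$ are those of $\rho$.

**Coherence.** Suppose that $\operatorname{src}(r)\sqsubset w\leadsto r$ in $\rho'$. Since $\rho$ is coherent, $\operatorname{src}(r)$ is in the prefix and $r$ is in the suffix. So $r=v'$ for a read edge $e'$ crossing $t$, and its new source is $\bar u(e')$.

*Case 1: $w$ is in the prefix.* The path from $w$ to $v'$ uses an edge $(\bar u(e),v)$, with $w\leadsto^=\bar u(e)$ and $v\leadsto^=v'$. Since $\bar u(e')<w\le\bar u(e)$, we have $e\ne e'$. Thus $e\prec e'$, and $(e,\circ)\ll(e',\circ)$.

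But $\bar u(e')\sqsubset w\leadsto^=\bar u(e)$. By (H1), $f(e,\circ)\rhd f(e',\circ)$, contradicting (7).

*Case 2: $w$ is in the suffix, under SRA.* Then $u'\le t<w$. So $u'\sqsubset w\leadsto v'$ already holds in $\rho$, a contradiction.

*Case 3: $w$ is in the suffix, under WRA.* The path from $\bar u(e')$ to $w$ uses an edge $(\bar u(e),v)$, with $\bar u(e')\leadsto^=\bar u(e)$ and $v\leadsto^=w$. Let $x$ be the location of $w$. Then
$$(e,\circ)\ll(e,x)\ll(e',\circ).$$

Let $\hat u$ be the origin of the edge underlying $f(e,x)$. By (7) and (H2), $\bar u(e)\le\hat u$. These two events belong to the same thread, so $\bar u(e')\leadsto^=\bar u(e)\leadsto^=\hat u$. By (H3), $f(e,x)\rhd f(e',\circ)$, contradicting (7).

**Atomicity.** Let $r$ be an update in the suffix whose source $u$ in $\rho$ satisfies $u\le t$, and let $\bar u$ be its new source. The claim on $u$ at $t$ is the thread of $r$. Since $f$ preserves labels, this is also the claim on $\bar u$ at $s$. In particular, $\bar u$ is the source in $\rho$ of an update after $s$.

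Under SRA, it follows that $\bar u$ is the last event of the prefix writing to its location. No event of the suffix before $r$ writes to that location, by atomicity of $r$ in $\rho$. So atomicity holds for $r$ in $\rho'$. The other updates are unaffected.

Under WRA, it follows that no update in the prefix has source $\bar u$. Suppose that another update $r'$ in the suffix has the new source $\bar u$. The threads of $r$ and $r'$ both equal the claim on $\bar u$. If, say, $r<r'$, then $\operatorname{src}(r')=\bar u\sqsubset r\leadsto r'$ in $\rho'$. This contradicts coherence, which we have already established. Updates whose sources were not changed still have distinct sources.

Thus $\rho'$ is consistent. ∎

### C.3 Proof of Proposition 5.5

A lossy channel system is a finite automaton whose transitions send ($c!m$) or receive ($c?m$) messages $m\in M$ on channels $c$. A path is executable from empty channels iff it admits a *matching*. This is an injective, order-preserving map, for each channel, that sends every receive to an earlier send of the same message.

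Use the values $M\uplus\{\#\}$, and two locations $x_c,y_c$ for each channel $c$. A *main* thread follows the automaton, with the translation

$$c!m\ \mapsto\ \mathsf W(x_c,m)\,\mathsf W(x_c,\#),\qquad c?m\ \mapsto\ \mathsf R(y_c,m)\,\mathsf R(y_c,\#).$$

For each channel, a *relay* thread repeats rounds of the form
$$\mathsf R(x_c,m)\,\mathsf R(x_c,\#)\,\mathsf W(y_c,m)\,\mathsf W(y_c,\#),$$
choosing $m\in M$ in each round. In the target control state, the main thread is in the given state and every relay is between rounds.

**From Paths to SRA Runs.** Take a path with a matching. After each matched send, let the relay perform one round that reads the two writes of this send. Let the matching receive read the two writes of that round. Successive reads of each location then have increasing sources.

Suppose that $\operatorname{src}(r)\sqsubset w\leadsto r$.

- If $r$ reads $x_c$, the path from $w$ enters the relay of $c$ by a read edge on $x_c$.
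- If $r$ reads $y_c$, the path from $w$ leaves the relay of $c$ by a read edge on $y_c$.

In either case, the path contains a read edge $(w_0,r_0)$ on the location of $r$, with $w\le w_0$ and $r_0\le r$. Hence $w\le w_0\le\operatorname{src}(r)$, a contradiction. So the run is SRA-consistent.

**From WRA Runs to Paths.** Each location has one writer and one reader. By coherence, its successive reads have nondecreasing sources. The values read alternate between $M$ and $\#$, so the sources are in fact strictly increasing.

Map each receive to the relay round whose message it reads, and map that round to the send whose message it reads. The composite is a matching for the path followed by the main thread.

Every SRA-consistent run is WRA-consistent, so the two directions prove the reduction correct for both models. ∎
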